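\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\vb}[1]{\mathbf{#1}}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\Bot}{\mathcal{B}}
\newcommand{\Cand}{\mathcal{S}}
\newcommand{\mypara}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{A halving proof that low density codes\\ achieve the rate-distortion bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We give a short proof of the theorem of
Martinian and Wainwright that compound low-density codes with finite
degrees approach the rate-distortion bound for a binary symmetric
source under Hamming distortion. The proof reads the source one bit at
a time and keeps about half of a set of candidate encodings at each
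bit. Its only tools are the volume of a Hamming ball, Chebyshev's
inequality for a single parity check, and the union bound. It also
gives a stronger conclusion: the bottom code may be any set of the
right size, and with probability at least $1-2^{-n}$ the compound code
meets the distortion target on \emph{every} source sequence of length
$n$.

\section{Introduction}

Dense linear codes have long been known to attain the rate-distortion
bound for a binary symmetric source, even in the worst case over source
sequences~\cite{Cohen,Blinovskii}. Sparse codes are harder to analyze,
because their codewords are far from pairwise independent. Matsunaga
and Yamamoto~\cite{MY} reached the bound with low-density parity check
(LDPC) codes whose degrees grow logarithmically in the blocklength.
Martinian and Wainwright~\cite{MW} showed that constant degrees suffice
when a low-density generator matrix (LDGM) code is placed on top of an
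LDPC code.

The proof in~\cite{MW} has three stages. It bounds the second moment of
the number of codewords near the source by a large deviations estimate
for each pair of codewords. It then compares this estimate with the
LDPC weight enumerator~\cite{LS}, a step whose details appear in the
later paper~\cite{WM}. Finally, it uses martingale concentration to
turn a small probability of success into a large one. The companion
paper~\cite{MWb} treats ordinary LDGM codes by the same second moment
and concentration scheme, and Sun et al.~\cite{Sun} treat LDGM codes
for more general sources.

This paper replaces all three stages by one greedy argument. We list
all pairs consisting of a bottom codeword and an admissible error
pattern, and require them to explain the source bits one after another.
A random check usually cuts the list nearly in half. When it would
leave too few pairs, we keep the other part and pay one unit of
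distortion. The list therefore never becomes small, which in turn
guarantees that the next check is very likely to cut it evenly.

The idea of halving a set by random parities is
old~\cite{VV}, and our Lemma~\ref{lem:split} is a one-bit, sparse form
of the leftover hash lemma~\cite{ILL}. The closest argument we know is
due to Bogdanov and Rosen~\cite{BR}, who analyze sparse hashing one
output bit at a time by tracking the remaining min-entropy (see
also~\cite{BG}). Talagrand~\cite{Talagrand} adds constraints one at a
time in a similar spirit for the binary perceptron. What we add is the
use of codeword--error pairs and the rule of paying for an uneven cut.
Together these make a constant degree enough and give the exponential
probability bound directly.

Section~\ref{sec:construction} recalls the compound construction.
Section~\ref{sec:main} states the results and the two lemmas behind
them, and Section~\ref{sec:conclusion} discusses the scope of the
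method. The appendix contains the proofs.

\paragraph{Notation:} Binary vectors and matrices are set in bold,
$\oplus$ is addition modulo two, and products of vectors and matrices
are also taken modulo two. We write $\wt{\cdot}$ for Hamming weight,
$|\cdot|$ for the size of a set, $h$ for the binary entropy function in
bits, and $R(D)=1-h(D)$. The one outside fact we use is the standard
estimate for a Hamming ball~\cite[Ch.~10]{MS}: for fixed $0<r\le 1/2$,
\begin{equation}
\label{eq:ball}
2^{nh(r)-o(n)} \;\le\;
\bigl|\{\vb v\in\{0,1\}^n : \wt{\vb v}\le rn\}\bigr|
\;\le\; 2^{nh(r)} .
\end{equation}

\section{The Compound Construction}
\label{sec:construction}

A compound code of length $n$ is specified by a bottom code
$\Bot\subseteq\{0,1\}^m$ and an $m\times n$ generator matrix $\vb G$.
Its codewords are the vectors $\vb y\vb G$ with $\vb y\in\Bot$, and its
rate is $\frac1n\log_2|\Bot|$. It quantizes a source sequence
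$\vb s\in\{0,1\}^n$ with distortion at most $D$ if
$\wt{\vb y\vb G\oplus\vb s}\le Dn$ for some $\vb y\in\Bot$.

\mypara{Random LDPC ensemble:} In~\cite{MW}, the bottom code is drawn
from Gallager's $(\gamma_v,\gamma_c)$-regular ensemble~\cite{Gallager},
with $\gamma_c$ even and $m$ a multiple of $\gamma_c$. It is defined by
$k=m\gamma_v/\gamma_c$ parity checks, so it has at least $2^{m-k}$
words. We use nothing else about it. If some checks are redundant, we
let $\Bot$ be a subcode with exactly $2^{m-k}$ words, which can only
increase the distortion. Thus for $m=n$ the rate is exactly
$1-\gamma_v/\gamma_c$.

\mypara{Random LDGM ensemble:} The columns $\vb g_1,\dots,\vb g_n$ of
$\vb G$ are independent of one another and of $\Bot$. Each is the
modulo-two sum of $\gamma_t$ independent, uniformly chosen unit vectors
in $\{0,1\}^m$. For such a column $\vb g$ and a fixed vector $\vb v$,
the sign $(-1)^{\vb v\cdot\vb g}$ is a product of $\gamma_t$
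independent signs, each with mean $1-2\wt{\vb v}/m$. Hence
\begin{equation}
\label{eq:parity}
\E_{\vb g}\,(-1)^{\vb v\cdot\vb g}=\bigl(1-2\wt{\vb v}/m\bigr)^{\gamma_t}.
\end{equation}

\section{Main Results}
\label{sec:main}

Our goal is the main theorem of~\cite{MW}, which concerns the case
$m=n$.\footnote{With $m=n$ the rate cannot exceed one, so the rate
$R(D)+\Delta$ in~\cite{MW} presupposes $D>0$. A regular ensemble also
has rational rate, which is why we write ``at most'' below.}

\begin{theorem}[Martinian and Wainwright]
\label{thm:main}
Let $0<D\le 1/2$ and $\Delta>0$. There are finite degrees
$\gamma_t,\gamma_v,\gamma_c$, depending only on $D$ and $\Delta$, such
that the compound ensemble with $m=n$ has rate at most $R(D)+\Delta$,
and a random code from it quantizes a binary symmetric source with
distortion at most $D$ with probability at least $1-e^{-cn}$, for some
$c>0$ and all large $n$. The rate can be taken equal to $R(D)+\Delta$
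whenever this number is rational and less than one.
\end{theorem}

\noindent It is no harder to prove the following stronger statement, in
which only $\vb G$ is random.

\begin{theorem}
\label{thm:cover}
Let $0<D\le 1/2$ and $R>R(D)$. There is a finite $\gamma^*$ such that
the following holds for each $\gamma_t\ge\gamma^*$ and all large $n$.
For any $m\le n$ and any $\Bot\subseteq\{0,1\}^m$ with
$|\Bot|\ge 2^{Rn}$, with probability at least $1-2^{-n}$ the compound
code quantizes every $\vb s\in\{0,1\}^n$ with distortion at most $D$.
\end{theorem}

Since $R+h(D)>1$, continuity lets us fix $\eps\in(0,D)$ with
\begin{equation}
\label{eq:eps}
R+h(D-\eps)\;>\;1+h(\eps)+2\eps .
\end{equation}
This is the only auxiliary parameter in the proof.

\subsection{Splitting by a Single Check}

A sparse check has trouble telling two words apart only when they are
nearly equal or nearly complementary. If a distribution is spread over
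many more words than a small Hamming ball contains, then such pairs are
rare, and most checks split it evenly.

\begin{lemma}
\label{lem:split}
Let $(\vb y,b)$ be a random element of $\{0,1\}^m\times\{0,1\}$, where
$m\le n$, such that no value of $\vb y$ has probability greater than
$2^{-n[h(\eps)+\eps]}$. Call a vector $\vb g$ \emph{bad} if
$\Pr_{(\vb y,b)}[\vb y\cdot\vb g=b]<2^{-1-\eps}$. Then a random LDGM
column is bad with probability at most
\[
p:=\frac{4}{\eps^2}\Bigl[(1-2\eps)^{\gamma_t}+2^{1-\eps n}\Bigr].
\]
\end{lemma}

\subsection{Halving the Candidates}

A \emph{candidate} is a pair $(\vb y,\vb e)\in\Bot\times\{0,1\}^n$ with
$\wt{\vb e}\le(D-\eps)n$. By \eqref{eq:ball} and \eqref{eq:eps}, for
large $n$ the set $\Cand_0$ of all candidates satisfies
\begin{equation}
\label{eq:start}
|\Cand_0|\;\ge\;2^{n[1+h(\eps)+2\eps]} .
\end{equation}
Given a source sequence $\vb s$, we would like a candidate with
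$\vb y\vb G\oplus\vb e=\vb s$. We impose these $n$ equations in order,
by the following rule.

\begin{quote}
For $i=1,\dots,n$, consider the candidates in $\Cand_{i-1}$ that
satisfy $\vb y\cdot\vb g_i=e_i\oplus s_i$. If they form at least a
fraction $2^{-1-\eps}$ of $\Cand_{i-1}$, let $\Cand_i$ consist of them.
Otherwise call $i$ a \emph{miss}, and let $\Cand_i$ consist of the
other candidates in $\Cand_{i-1}$.
\end{quote}

\noindent Let $M$ be the set of misses. The next lemma is
deterministic.

\begin{lemma}
\label{lem:halve}
Assume \eqref{eq:start}. For every $\vb G$ and every $\vb s$:
\begin{itemize}
\item[(a)] each $\Cand_i$ is nonempty, and no word $\vb y$ occurs in
more than a fraction $2^{-n[h(\eps)+\eps]}$ of its pairs;
\item[(b)] some $\vb y\in\Bot$ satisfies
$\wt{\vb y\vb G\oplus\vb s}\le(D-\eps)n+|M|$.
\end{itemize}
\end{lemma}

\subsection{Counting the Misses}

By part (a), Lemma~\ref{lem:split} applies at every step, whatever has
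happened before. Each step is therefore a miss with conditional
probability at most $p$. For large $\gamma_t$ and $n$, the number $p$
is so small that the chance of more than $\eps n$ misses survives a
union bound over all $2^n$ source sequences. Part (b) then gives
Theorem~\ref{thm:cover}.\footnote{One may prefer columns with exactly
$\gamma_t$ distinct ones, or columns in which a repeated position
counts once. Either convention changes the law of a column by at most
$\gamma_t^2/m$ in total variation, and so adds at most this much to
$p$. Since $m\ge Rn$, the extra term tends to zero and the proof is
unchanged.}

\section{Concluding Remarks}
\label{sec:conclusion}

The proof shows that Theorem~\ref{thm:main} depends on the bottom code
only through its size. In particular, Theorem~\ref{thm:cover} also
covers irregular and nonlinear bottom codes, as well as ordinary LDGM
codes, where $\Bot=\{0,1\}^m$. For the same reason, our degree
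$\gamma_t$ grows as $\Delta\to0$. Theorem~\ref{thm:main} allows this,
and it is unavoidable in Theorem~\ref{thm:cover}, because ordinary LDGM
codes of fixed degree stay away from the rate-distortion
bound~\cite{DWR,KU}. The weight enumerator remains the right tool for
the finer question of closing the gap with one fixed choice of degrees,
which is illustrated numerically in~\cite{MW} and analyzed
in~\cite{WM}; we make no claim about that question. Like the earlier
proofs, ours concerns optimal encoding and does not supply an efficient
encoder.

\appendix

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Put
$\beta(\vb g)=\E_{(\vb y,b)}(-1)^{\vb y\cdot\vb g+b}
=2\Pr[\vb y\cdot\vb g=b]-1$.
If $\vb g$ is bad, then $\beta(\vb g)<2^{-\eps}-1\le-\eps/2$, where the
last step is the convexity of $2^{-x}$ on $[0,1]$. Let $(\vb y',b')$ be
an independent copy of $(\vb y,b)$, and let
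$w=\wt{\vb y\oplus\vb y'}/m$. By \eqref{eq:parity},
\[
\E_{\vb g}\,\beta(\vb g)^2
=\E\bigl[(-1)^{b+b'}(1-2w)^{\gamma_t}\bigr]
\le(1-2\eps)^{\gamma_t}+\Pr[\,w\le\eps\text{ or }w\ge1-\eps\,].
\]
Given $\vb y$, the last event confines $\vb y'$ to the two balls of
radius $\eps m$ around $\vb y$ and its complement. By \eqref{eq:ball}
these hold at most $2\cdot2^{nh(\eps)}$ words, so the event has
probability at most $2^{1-\eps n}$. Chebyshev's inequality now gives
$\Pr[\vb g\text{ is bad}]\le(4/\eps^2)\,\E_{\vb g}\beta(\vb g)^2\le p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
Every step keeps at least a fraction $2^{-1-\eps}$ of the candidates,
since a miss keeps more than half. So by \eqref{eq:start},
\[
|\Cand_i|\;\ge\;2^{-i-\eps n}\,|\Cand_0|
\;\ge\;2^{n-i}\cdot2^{n[h(\eps)+\eps]} .
\]
Let $\vb t$ be $\vb s$ with the bits in $M$ flipped. For every pair in
$\Cand_i$, the vector $\vb y\vb G\oplus\vb e$ agrees with $\vb t$ in
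its first $i$ bits. Within $\Cand_i$, then, $\vb y$ determines
$e_1,\dots,e_i$, and so occurs in at most $2^{n-i}$ pairs. This proves
(a). Any pair in $\Cand_n$ has $\vb y\vb G\oplus\vb e=\vb t$, whence
$\wt{\vb y\vb G\oplus\vb s}\le\wt{\vb e}+|M|$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Choose $\gamma^*$ with $4\eps^{-2}(1-2\eps)^{\gamma^*}<8^{-1/\eps}$,
and let $\gamma_t\ge\gamma^*$. Take $n$ large enough that
\eqref{eq:start} holds and $p\le8^{-1/\eps}$; this threshold does not
depend on $m$ or $\Bot$.

Fix $\vb s$. The set $\Cand_{i-1}$ and the earlier misses are
determined by $\vb g_1,\dots,\vb g_{i-1}$. Condition on these columns,
draw $(\vb y,\vb e)$ uniformly from $\Cand_{i-1}$, and put
$b=e_i\oplus s_i$. By Lemma~\ref{lem:halve}(a), the pair $(\vb y,b)$
meets the hypothesis of Lemma~\ref{lem:split}, and $i$ is a miss
exactly when the fresh column $\vb g_i$ is bad. So $i$ is a miss with
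conditional probability at most $p$. It follows that
$\Pr[I\subseteq M]\le p^{|I|}$ for every $I\subseteq\{1,\dots,n\}$.
Summing over the at most $2^n$ sets $I$ with $|I|>\eps n$ gives
\[
\Pr\bigl[\,|M|>\eps n\,\bigr]\;\le\;2^n p^{\eps n}\;\le\;4^{-n}.
\]
By a union bound, with probability at least $1-2^{-n}$ all $2^n$ source
sequences have at most $\eps n$ misses. By Lemma~\ref{lem:halve}(b),
each of them is then within distance $Dn$ of a codeword.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a rational $R<1$ with $R(D)<R\le R(D)+\Delta$, taking equality
when possible, and write $R=1-\gamma_v/\gamma_c$ with $\gamma_c$ even.
Every bottom code from the ensemble has $2^{Rn}$ words. Condition on it
and apply Theorem~\ref{thm:cover} with $\gamma_t=\gamma^*$. The result
follows with $c=\ln2$.
\end{proof}

\end{document}
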